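\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Ps}{P\!\!\!\!/\,}
\newcommand{\jj}{\mathsf{j}}
\begin{document}

\begin{center}
{\Large\textbf{RNS and Pure Spinor Equivalence for Type I Tree Level Amplitudes with Twisted Open Strings and Any Number of Fermions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the RNS and pure spinor formalisms give the same Type I disk integrands, up to total derivatives, when the open strings end on different D-branes and the number of fermions is arbitrary. The branes carry commuting constant magnetic fields of any strength, which includes D5 and D1 branes, and no supersymmetry is required. Each open string can be any member of the super Yang-Mills multiplet in any Landau level, and massless closed strings can be added. Earlier comparisons treat strings with the same boundary condition at both ends. We first construct the boundary changing vertex operators of the pure spinor formalism, exactly in the twist angles. We then show that the integrand is fixed by its massless factorization and its degree in the noncommuting momenta. As an application we obtain the $59$ vertex operators and the twisted three point and four fermion integrands.
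\end{abstract}

\section{Introduction}

The pure spinor formalism \cite{B00} quantizes the superstring with manifest super-Poincar\'e invariance, and needs neither spin fields nor picture changing. Its amplitude prescription looks very different from that of the Ramond-Neveu-Schwarz (RNS) formalism \cite{FMS}, so their agreement has to be proved.

Berkovits and Vallilo \cite{BV} proved it for massless tree amplitudes with at most four fermions. Alencar, Tahim, Landim and Costa Filho \cite{ATLC} extended the argument to Type I disks with both open and closed strings. The bound on the fermions comes from counting $\theta$'s: below it, the problem reduces to the lowest term of each vertex operator. Without this bound, Berkovits related the two formalisms in flat space by field redefinitions, at tree level in \cite{B01} and at any genus, with a modified prescription, in \cite{B24}. The massless $n$ point disk amplitude was computed in \cite{MSS}, and disks with closed strings were studied in \cite{St,BHS}. In all these works the two ends of an open string obey the same boundary condition.

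This leaves out the strings between D9 branes with different magnetic fields \cite{ACNY,Bachas}, which carry the chiral matter of Type I compactifications, as well as the $59$ and $19$ strings. In the RNS formalism they are created by twist fields, and their amplitudes have been much studied \cite{Ha,CP,AO,LMRS,Pe}. To our knowledge these amplitudes have not been obtained with pure spinors. Three ingredients of the usual arguments are missing. Supersymmetry is in general broken, the momenta in a magnetized plane do not commute, and the $x$ correlator is not a Koba-Nielsen factor.

In this paper we construct the twisted vertex operators and prove the equivalence in these sectors, for any number of twist fields and of fermions. When all twists vanish the statement is the one expected from \cite{B01,B24}, and we claim no priority for that case. We use no field redefinition. We show instead that the two integrands factorize in the same way and have so low a degree in the momenta that factorization determines them.

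Several tools come from elsewhere. Twist fields are related to the Nappi-Witten current algebra and its Knizhnik-Zamolodchikov (KZ) equation \cite{DK,CFS}. The scattering equations \cite{CHY} are the leading part of a twisted differential \cite{Miz}. Equation (\ref{BG}) below is a worldsheet form of the Berends-Giele equation of \cite{MSS}, and its untwisted version also appears in \cite{Ka}.

The paper is organized as follows. Section 2 defines the twisted sectors, constructs the vertex operators and states the theorem. Section 3 studies total derivatives and the choice of fixed operators and pictures. Section 4 treats the terms of highest degree and the amplitudes with three and four legs. Section 5 proves factorization and Section 6 completes the proof. Section 7 gives examples, and Section 8 the conclusions.

\section{The Pure Spinor Formalism in Twisted Sectors}

\subsection{Twisted Boundary Conditions}

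We normalize $P^m\propto i\partial x^m$ by $P^m(z)P^n(w)\sim\eta^{mn}/(z-w)^2$ and take $p_\alpha(z)\theta^\beta(w)\sim\delta_\alpha^\beta/(z-w)$. The supersymmetric currents are
\[
d_\alpha=p_\alpha+\tfrac12(\gamma^m\theta)_\alpha P_m+\tfrac18(\gamma^m\theta)_\alpha\,\theta\gamma_m\partial\theta,\qquad
\Pi^m=P^m+\tfrac12\theta\gamma^m\partial\theta .
\]
With $N^{mn}$ the Lorentz current of the pure spinor $\lambda$, we have
\begin{equation}
d_\alpha(z)d_\beta(w)\sim\frac{\gamma^m_{\alpha\beta}\Pi_m}{z-w},\quad
d_\alpha(z)\Pi^m(w)\sim\frac{(\gamma^m\partial\theta)_\alpha}{z-w},\quad
N^{mn}(z)\lambda(w)\sim\frac{\gamma^{mn}\lambda}{2(z-w)} .
\label{ope}
\end{equation}
The double pole of $N^{mn}N^{pq}$ is $-3(\eta^{mq}\eta^{np}-\eta^{mp}\eta^{nq})$. The BRST charge is $Q=\oint\lambda^\alpha d_\alpha$ and the stress tensor is $\frac12\Pi^2-d\partial\theta+T_\lambda$.

Let $J=(J_1,\dots,J_4)$ generate rotations in four orthogonal spatial planes. The two remaining directions are the light-cone directions $\pm$. On a boundary segment, right and left movers are related by a rotation $e^{2\pi i\nu\cdot J}$, where $\tan\pi\nu_t$ is $2\pi\alpha'$ times the magnetic field in the plane $t$. The values $\nu_t=\pm\frac12$ describe a Dirichlet plane. An open string between two segments has twist $\mu=\nu-\nu'$, and we take $|\mu_t|<1$. By the doubling trick a closed string counts as two legs with $\mu=0$, at $z$ and $\bar z$. On the disk $\sum_i\mu_i=0$.

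Write $\hat\mu B=[\mu\cdot J,B]$ for a field $B$. Then
\[
\hat\mu P^m=f^{mn}P_n,\qquad \hat\mu\theta=\tfrac14f_{mn}\gamma^{mn}\theta ,
\]
where $f$ is antisymmetric with eigenvalues $\pm\mu_t$. A field of conformal weight $h$ has the expansion $B(z)=\sum_r z^{-r-h+\hat\mu}B_r$, with the same range of $r$ as in the untwisted theory. In particular
\begin{equation}
[P^m_r,P^n_{r'}]=(r\eta^{mn}-f^{mn})\delta_{r+r',0},\qquad
(\partial\theta)_r=(\hat\mu-r)\theta_r .
\label{modes}
\end{equation}
The zero modes, written without a mode index, satisfy $[P^m,P^n]=-f^{mn}$. The states of $P(z)$ are built on a module $Y$ of this algebra, for instance a space of Landau levels.

The Lorentz current of $(\theta,p,\lambda)$ has level one, like that of the RNS field $\psi^m$. Let $H$ denote its four Cartan components. In both formalisms we define the twisted states of these fields by spectral flow. The vector space is the untwisted one, the modes are relabelled as above, and $L_r$ becomes $L_r+\mu\cdot H_r+\frac12\mu^2\delta_{r,0}$. For the pure spinor we use the usual space generated by $\lambda$, $N^{mn}$, the ghost number current and $T_\lambda$.

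The \emph{level} of a state is the untwisted conformal weight of its part independent of $x$, plus the total mode number of its $P$ oscillators. It is preserved by $Q$. It is nonnegative in the pure spinor formalism, and also in the GSO projected RNS formalism in pictures $-1$ and $-\frac12$.

We take $Y$ graded by $J$, and call the eigenvalue of $J$ the weight. On states of total weight zero,
\begin{equation}
L_0=\text{level}+C,\qquad C=\tfrac12P^2-\mu\cdot J\quad\text{acting on }Y .
\end{equation}
The operator $C$ commutes with $P^m$.

\subsection{Bosonic and Fermionic Vertex Operators}

Our external states are those of level zero. In both formalisms the level zero states of total weight zero form a complex that is homotopy equivalent to
\begin{equation}
\Lambda\ \longrightarrow\ (\epsilon^m,\chi^\alpha)\ \longrightarrow\ (\jj^m,\rho_\alpha)\ \longrightarrow\ \Lambda^* .
\label{sym}
\end{equation}
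Here all entries are elements of $Y$ with the weights shown by their indices. Up to nonzero constants independent of $\mu$, the maps are
\begin{equation}
\epsilon^m=P^m\Lambda,\qquad
\jj^m=2C\epsilon^m-P^mP\cdot\epsilon,\qquad
\rho=\Ps\chi,\qquad \Lambda^*=P\cdot\jj .
\label{maps}
\end{equation}
Note that $2C\epsilon^m=P^2\epsilon^m-2f^{mn}\epsilon_n$ and $\Ps^2\chi=2C\chi$.

To show this in the pure spinor formalism, give $\theta$ and $\lambda$ \emph{charge} $1$ and $p$ charge $-1$. At level zero
\begin{equation}
Q=\lambda\partial_\theta+\tfrac12(\lambda\gamma^m\theta)P_m+\tfrac18(\lambda\gamma^m\theta)(\theta\gamma_m\hat\mu\theta),
\label{Q0}
\end{equation}
and the three terms have charges $0,2,4$. The cohomology of $\lambda\partial_\theta$ consists of a scalar, a vector, two spinors, a vector and a scalar, of the forms $1,\lambda\theta,\lambda\theta^2,\lambda^2\theta^3,\lambda^2\theta^4,\lambda^3\theta^5$ \cite{Bpart,CNT}. The other two terms are a nilpotent perturbation. They induce on this cohomology a Lorentz covariant differential in which each $P$ raises the charge by $2$ and each $f$ by $4$. For $f=0$ it is the linearized super Yang-Mills differential \cite{Bpart}. The only further term allowed is $f^{mn}\epsilon_n$, and $Q^2=0$ fixes its coefficient as in (\ref{maps}).

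In the RNS formalism, the level zero states of picture $-1$ are $\beta_{-1/2}$, $\psi^m_{-1/2}$ and $\gamma_{-1/2}$ acting on $c_1|{-1}\rangle$, with or without $c_0$. The term $b\gamma^2$ of $Q$ pairs $c_0\beta_{-1/2}$ with $\gamma_{-1/2}$. In picture $-\frac12$ the states are $\gamma_0^r$ and $c_0\gamma_0^r$ acting on spinor ground states, and $b\gamma^2$ pairs $c_0\gamma_0^r$ with $\gamma_0^{r+2}$. Eliminating these pairs leaves (\ref{sym}).

A physical state is thus a solution of $C\epsilon=0$, $P\cdot\epsilon=0$, $\Ps\chi=0$. We assume that $P^+$ is a nonzero number $k^+$ and choose the gauge $\epsilon^+=0$. The eight $\epsilon^\perp$ and the eight components of $\gamma^+\chi$ then determine the others. Let $S$ be the module freely generated by these sixteen symbols under the transverse $P^\perp$, with $P^-$ defined by $C=0$. We use vertex operators with coefficients in $S$, and substitute actual wave functions only at the end. This treats all Landau levels at once.

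We now construct the pure spinor vertex operators. On level zero states set $D_\alpha=d_{\alpha,0}$, $\Pi_m=\Pi_{m,0}$ and $\Theta=\hat\mu\theta$. By (\ref{ope}) and (\ref{modes}),
\[
\{D_\alpha,D_\beta\}=\gamma^m_{\alpha\beta}\Pi_m,\qquad
[D_\alpha,\Pi_m]=(\gamma_m\Theta)_\alpha,\qquad
[\Pi_m,\Pi_n]=-f_{mn}.
\]
These are the relations of super Yang-Mills covariant derivatives in a constant field. By (\ref{sym}), each physical state gives a closed operator $V=\lambda^\alpha A_\alpha$. The equation $QV=0$ is the linearization of the super Yang-Mills constraint around this background. The consequences of the constraint follow from Jacobi identities alone \cite{Wi,HS}, and their linearizations are
\begin{align}
D_\alpha A_\beta+D_\beta A_\alpha&=\gamma^m_{\alpha\beta}A_m,&
D_\alpha A_m-\Pi_mA_\alpha&=(\gamma_mW)_\alpha,\nonumber\\
D_\alpha W^\beta+\Theta^\beta A_\alpha&=-\tfrac14(\gamma^{mn})^\beta{}_\alpha F_{mn},&
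\gamma^mT_m&=0,\label{eom}\\
D_\alpha F_{mn}+f_{mn}A_\alpha&=(\gamma_nT_m-\gamma_mT_n)_\alpha,\nonumber
\end{align}
where $F_{mn}=\Pi_mA_n-\Pi_nA_m$ and $T_m=\Pi_mW-\Theta A_m$. In the gauge $\theta^\alpha A_\alpha=0$ they give the recursion
\begin{equation}
(1+\theta\partial_\theta)A_\alpha=(\gamma^m\theta)_\alpha A_m,\quad
\theta\partial_\theta A_m=\theta\gamma_mW,\quad
\theta\partial_\theta W=-\tfrac14\gamma^{mn}\theta F_{mn},
\label{rec}
\end{equation}
which starts from $A_m=\epsilon_m$ and $W=\chi$.

With $E=(\partial\theta)_{-1}$, the integrated operator is
\begin{equation}
U=E^\alpha A_\alpha+\Pi^m_{-1}A_m-d_{\alpha,-1}W^\alpha-\tfrac12N^{mn}_{-1}F_{mn}.
\label{U}
\end{equation}
To check $QU=L_{-1}V$, use (\ref{ope}) and (\ref{eom}) on each term:
\begin{align*}
Q(EA)&=(\partial\lambda)_{-1}A+EDV-(E\gamma^m\lambda)A_m,\\
Q(\Pi_{-1}\cdot A)&=(E\gamma^m\lambda+\lambda_{-1}\gamma^m\Theta)A_m+\Pi_{-1}^m(\Pi_mV+\lambda\gamma_mW),\\
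Q(-d_{-1}W)&=-\Pi_{-1}^m\lambda\gamma_mW-\lambda_{-1}\gamma^m\Pi_mW-d_{-1}\Theta V-\tfrac14(d_{-1}\gamma^{mn}\lambda)F_{mn},\\
Q(-\tfrac12N_{-1}F)&=\tfrac14(d_{-1}\gamma^{mn}\lambda)F_{mn}+\tfrac12f_{mn}\lambda^\alpha N^{mn}_{-1}A_\alpha-(\gamma_n\lambda)N^{mn}_{-1}T_m .
\end{align*}
The twisted stress tensor gives
\[
L_{-1}V=(\partial\lambda)_{-1}A+\lambda^\alpha\big(ED+\Pi_{-1}\cdot\Pi-d_{-1}\Theta+\tfrac12f_{mn}N^{mn}_{-1}\big)A_\alpha .
\]
Hence $QU-L_{-1}V=-\lambda_{-1}\gamma^mT_m-(\gamma_n\lambda)N^{mn}_{-1}T_m$. The pure spinor identity of \cite{BC} states that $(\gamma_n\lambda)N^{mn}_{-1}$, acting on a level zero state independent of $\lambda$, is $\gamma^m$ times a spinor. Spectral flow only relabels the modes, so the identity holds for every $\mu$. Both remaining terms therefore vanish by $\gamma^mT_m=0$. For a pure gauge $V=Q\Lambda$, equation (\ref{U}) gives $U=L_{-1}\Lambda$.

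The RNS operators are $ce^{-\phi}\psi\cdot\epsilon$ and $ce^{-\phi/2}\Sigma\chi$, understood as states of the twisted sector. Their picture is raised by the zero mode $X_0=\{Q,\xi_0\}$, and $U=b_{-1}V$. For a fermion at infinity we also allow the picture $-\frac32$ state $c_0\beta_0c_1\chi|{-\frac32}\rangle$, normalized so that $X_0$ maps it to the picture $-\frac12$ operator.

In both formalisms the form $\mathcal V=V+U\,dz$ obeys $(Q+d)\mathcal V=0$.

\subsection{Tree Level Amplitudes}

For the fields other than $x$, a twisted correlator is $\prod_{i<j}z_{ij}^{\mu_i\cdot\mu_j}$ times the untwisted correlator of the states transformed by \cite{Li}
\begin{equation}
\Delta_i=\exp\oint_{z_i}\frac{dw}{2\pi i}\sum_{j\neq i}\mu_j\cdot H(w)\log(w-z_j).
\label{Delta}
\end{equation}

Let $\Psi(e)$, for $e\in\bigotimes_iS_i$, be the $x$ correlator evaluated on the chosen wave functions. It contains the twist field determinants and the worldsheet instantons, and is the same in both formalisms. We only need its Ward identity. With $g(z)=\prod_j(z-z_j)^{\hat\mu_j}$, an insertion of $g(z)^{-1}P(z)$ is rational in $z$ and is determined by its poles. This removes all $P$ oscillators. It is convenient to absorb the nonintegral powers in
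\[
\widehat\Psi(e)=\prod_{i<j}z_{ij}^{\mu_i\cdot\mu_j}\;\Psi\Big(\prod_{i\neq j}z_{ij}^{-\mu_j\cdot J_i}\,e\Big).
\]
Since each vertex operator has total weight zero, this also absorbs the factors $z_{ij}^{\mu_j\cdot H_0}$ of (\ref{Delta}). Inside $\widehat\Psi$ the Ward identity gives $\sum_iP_i=0$ and, for a single oscillator on leg $i$,
\begin{equation}
P^m_{-1}\ \longrightarrow\ \sum_{j\neq i}\frac{P_j^m+f_j^{mn}P_{i,n}}{z_{ij}} .
\label{ward}
\end{equation}
Now use $L_{-1}=P_{-1}\cdot P$ and $f_j^{mn}P_{i,n}P_{i,m}=-\mu_i\cdot\mu_j$. The result is the KZ equation $d\widehat\Psi(e)=\widehat\Psi(\nabla e)$, with
\begin{equation}
\nabla=d+\sum_{i<j}\Omega_{ij}\,d\log z_{ij},\qquad
\Omega_{ij}=P_i\cdot P_j-\mu_i\cdot J_j-\mu_j\cdot J_i .
\label{KZ}
\end{equation}

For a set $I$ of legs put $X_I=\bigotimes_{i\in I}S_i$. It is a module with momentum $P_I=\sum_{i\in I}P_i$ and twist $\mu_I=\sum_{i\in I}\mu_i$, on which $C$ equals $s_I=\sum_{i<j\in I}\Omega_{ij}$. Let $\mathcal O_I$ be the level zero part of the operator product $\prod_{i\in I}\mathcal V_i(z_i)$, reduced by the rules above. It is a scale invariant rational form with values in the level zero states over $X_I$. Contour deformation gives
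\begin{equation}
(Q+\nabla)\mathcal O_I=0 .
\label{closed}
\end{equation}

We put leg $n$ at infinity and write $I_0=\{1,\dots,n-1\}$. The amplitude is the integral of $\widehat\Psi(K_n)$, where
\begin{equation}
K_n=\langle V_n\,\mathcal O_{I_0}\rangle\big|_{z_a=0,\;z_b=1}
\label{K}
\end{equation}
is the usual correlator of three $V$'s and $n-3$ $U$'s. The bracket is the $\lambda^3\theta^5$ measure or the RNS measure. It is $Q$ invariant; for pure spinors this follows from (\ref{Q0}), since the momenta and the twists add up to zero.

The form $K_n$ is a regular top form on the moduli space $M_{0,n}$. It takes values in $X_{I_0}\otimes S_n$ modulo the total momentum. Using momentum conservation to remove $P_n^\perp$, and noting that its minus component is $s_{I_0}=0$, we can regard $K_n$ as sixteen forms with values in $X_{I_0}/s_{I_0}X_{I_0}$, one for each polarization of leg $n$.

We normalize the operators and measures so that the untwisted three and four point amplitudes of the two formalisms agree, which is possible by \cite{BV}. Our result is the following.

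\medskip
\noindent\textbf{Theorem.} \emph{Let $n\geq3$ and $\sum_i\mu_i=0$, and suppose that $k_I^+\neq0$ for every nonempty proper subset $I$ of the legs. Then, for any number of fermions,}
\begin{equation}
K_n^{PS}-K_n^{RNS}=\nabla\Xi_n ,
\label{thm}
\end{equation}
\emph{where $\Xi_n$ is a regular form on $M_{0,n}$ that is polynomial in the operators $P_i^\perp$. For $n=3$ the right hand side is zero.}
\medskip

The condition on $k^+_I$ holds for generic momenta when at least one open string is present. By (\ref{KZ}), the two integrands differ by $d\widehat\Psi(\Xi_n)$. As in \cite{BV,ATLC}, the boundary terms are dropped by the cancelled propagator argument, that is, by analytic continuation in the invariant of each channel. So the amplitudes agree whenever that argument applies. We make no claim about boundary terms in channels whose invariant is frozen by the kinematics.

\section{Total Derivatives and the Choice of Fixed Operators}

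\subsection{Total Derivatives and Scattering Equations}

Filter $X_I$ by the \emph{degree} in the $P_i^\perp$. The \emph{symbol} of an element is its part of highest degree, a polynomial in commuting variables $k_i^\perp$. The symbol of $\Omega_{ij}$ is $k_i\cdot k_j$, with $k_i^-=(k_i^\perp)^2/2k_i^+$. It has degree two, while $d$ and the terms $\mu\cdot J$ have degree zero. The symbol of $\nabla$ is therefore multiplication by
\[
\omega=\sum_i\mathcal E_i\,dz_i,\qquad \mathcal E_i=\sum_{j\neq i}\frac{k_i\cdot k_j}{z_{ij}} .
\]

Let $I$ have $\ell\geq2$ elements, and let $M_I\simeq M_{0,\ell+1}$ be the space of their positions modulo affine maps. If two of the points are placed at $0$ and $q$, then $\nabla=\nabla_I+s_I\,d\log q$, where $\nabla_I$ acts on $M_I$. We call $Y_I$ the top cohomology of $\nabla_I$ with values in $X_I$. We also let $\mathcal K\subset\mathbb C^{8(n-1)}$ be the quadric $k_{I_0}^2=0$, and $Z\subset\mathcal K\times M_{0,n}$ the scheme $\omega=0$.

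\medskip
\noindent\textbf{Lemma 1.}
\emph{(a) At each point of $M_I$, the $\ell-1$ independent equations $\mathcal E_i=0$ define an irreducible set of codimension $\ell-1$ in $\mathbb C^{8\ell}$.}

\emph{(b) With values in $X_I$ or in $X_I/s_IX_I$, the differential $\nabla_I$ has cohomology only in top degree, and $s_I$ is injective on $Y_I$. If the symbol of a top form valued in $X_I/s_IX_I$ is nonzero modulo the $\mathcal E_i$, then the form has minimal degree in its class, and the class determines this symbol modulo the $\mathcal E_i$.}

\emph{(c) $Z$ is irreducible and maps onto a dense subset of $\mathcal K$. A function on $Z$ that vanishes over generic momenta is zero.}
\medskip

\noindent\emph{Proof.} (a) Write $\sum_ik_i/(z-z_i)=R(z)/\prod_i(z-z_i)$. The equations say that $R(z)^2=0$. The polynomial $R^+$ is fixed, has degree exactly $\ell-1$, and does not vanish at any $z_i$. The mass shell conditions give $R^-=(R^\perp)^2/2R^+$ at the $\ell$ points $z_i$. Hence $R^2=0$ holds exactly when $R^+$ divides $(R^\perp)^2$.

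The momenta $k_i^\perp$ are linearly equivalent to the pair formed by $k_I^\perp$ and $R^\perp\bmod R^+$. The solution set is therefore $\mathbb C^8$ times one factor
\[
\{u\in(\mathbb C[t]/t^r)^8:\ u^2=0\}
\]
for each root of $R^+$ of multiplicity $r$. In this factor, the part $u(0)\neq0$ is irreducible of dimension $7r$. The part $u(0)=0$ is a point for $r=1$, and has dimension $8+7(r-2)$ for $r\geq2$ by induction. There are $r$ equations, so every component has dimension at least $7r$. Thus the factor is irreducible of dimension $7r$.

(b) The $\mathcal E_i$ are equivalent to the components of $\omega$ along $M_I$ together with $k_I^2$. By (a) these homogeneous polynomials form a regular sequence, in any order. The symbol complexes are then Koszul complexes, and are exact below the top degree. Since the filtration is bounded below, the same holds for $\nabla_I$, and the symbols of the top cohomology are the top cohomology of the symbol complex. This gives all the assertions.

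(c) By (a), $Z$ is a complete intersection with irreducible fibres of constant dimension over $M_{0,n}$. So it is irreducible and has no embedded components.

Choose a binary tree on $I_0$. At the node joining sets $A$ and $B$, put $u=k_A^\perp/k_A^+-k_B^\perp/k_B^+$. These vectors are independent coordinates. For a set $I$ of the tree, $k_I^2$ is a combination, with nonzero coefficients, of the $u^2$ at the nodes that build $I$. Consequently:
\begin{equation}
\parbox{0.84\textwidth}{if $I\neq I'$ are nested or disjoint proper subsets of $I_0$ with at least two elements, then $k_I^2=0$ has codimension one in $\mathcal K$, and $k_I^2=k_{I'}^2=0$ has codimension two.}
\label{codim}
\end{equation}

On $\overline M_{0,n}$, $\omega$ is a logarithmic one form, with residue $\frac12k_I^2$ along the boundary divisor $D_I$ where the points of $I$ collide. It always has zeros, because $\chi(M_{0,n})=\pm(n-3)!$ is nonzero. For generic momenta all residues are nonzero, so the zeros lie in $M_{0,n}$. This proves (c). \hfill$\square$

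\subsection{Fixed Operators and Pictures}

The class of $K_n$ does not depend on the choice of $a,b$ in (\ref{K}). Indeed, by (\ref{closed}) the unrestricted correlator is a closed $(n-3)$-form on the configuration space of $I_0$, which is $\mathbb C\times\mathbb C^*\times M_{0,n}$. The connection is pulled back from $M_{0,n}$, since $s_{I_0}=0$. By the K\"unneth formula and Lemma 1(b), the class of this form is also pulled back from $M_{0,n}$. Its restrictions to any two slices are therefore cohomologous. The same holds for a slice that fixes one open and one closed string.

A gauge transformation changes $\mathcal V$ by a $(Q+d)$-exact term, and so preserves the class.

The class of $K_n^{RNS}$ is also independent of how the operators $X_0$ are distributed among the legs. Moving one of them from leg $j$ to leg $i$ changes $\prod\mathcal V$ by $(Q+d)$ acting on $(\xi_0^{(i)}-\xi_0^{(j)})\prod\mathcal V'$, where $\mathcal V'$ denotes the operators with that $X_0$ removed. This insertion lies in the small Hilbert space. At genus zero its correlator is rational, with poles only at $z_i=z_j$ for pairs of legs, and it is polynomial in the $P_i$.

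\section{Leading Terms and Equivalence for Three and Four Legs}

\noindent\textbf{Lemma 2.} \emph{In both formalisms $K_n$ has degree at most $n-2$, and its part of degree $n-2$ does not depend on the twists.}
\medskip

\noindent\emph{Proof.} Let $n_F$ be the number of fermions. We first show that each term of the covariant expression for $K_n$ contains at most
\begin{equation}
n-2-\tfrac12n_F
\label{bound}
\end{equation}
factors of $P$. The Ward identities never increase this number. In the RNS formalism (\ref{bound}) is the number of insertions of $X_0$, and each is at most linear in $P$.

In the pure spinor formalism, define the excess of a term as its charge minus twice its number of $P$'s. By (\ref{rec}), the excess is at least $2$ in a bosonic $V$ and at least $3$ in a fermionic $V$. By (\ref{U}), the bounds for $U$ are lower by $4$. The total excess is thus at least $2n+n_F-4(n-3)$. The measure requires total charge $8$, which gives (\ref{bound}).

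The covariant expression is invariant under boosts in the $\pm$ plane. On passing to light-cone variables, $P^+,P^\perp,P^-$ have degrees $0,1,2$, and $\epsilon^\perp,\epsilon^-$ have degrees $0,1$. The two halves of $\chi$ have degrees $0$ and $1$. These degrees are the boost weight plus $1$, $0$ and $\frac12$ for $P$, $\epsilon$ and $\chi$ respectively. Adding $\frac12n_F$ to (\ref{bound}) gives $n-2$.

Now consider the terms that saturate (\ref{bound}). In them the $P$'s can be treated as commuting, and contractions between two $P$'s can be dropped. In the RNS formalism each $X_0$ then contributes a contour integral of $e^\phi\psi\cdot P$, in which the rotation $g(w)$ cancels between $\psi$ and $P$. The states on which the $X_0$'s act are annihilated by $H_r$ for $r>0$. So no dependence on the twists remains.

In the pure spinor formalism the terms of minimal excess in $V$ and $U$ contain no $f$ and no $E$. The twists enter only through (\ref{Delta}) and (\ref{ward}), acting on the operators $U_i$. Put $\mathsf a=\sum_{j\neq i}f_j/z_{ij}$. They add $\mathsf a^{mn}P_n$ to $P^m_{-1}$, add $-\frac14\mathsf a_{mn}(\gamma^{mn})^\beta{}_\alpha D_\beta$ to $d_{\alpha,-1}$, and add $3\mathsf a^{mn}$ to $N^{mn}_{-1}$. By (\ref{eom}), the last three terms of (\ref{U}) change by
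\[
\left(-\tfrac12+2-\tfrac32\right)\mathsf a^{mn}F_{mn}=0 .\qquad\square
\]

For $n\leq4$ and vanishing twists, the amplitudes agree by \cite{BV}. For generic momenta the four point cohomology is one dimensional and is detected by the amplitude. So the class of the difference vanishes for generic momenta, and by Lemma 1(b,c) its part of degree $n-2$ vanishes on $Z$. By Lemma 2 the same is true for all twists. Hence
\begin{equation}
K_n^{PS}-K_n^{RNS}\ \text{ has a representative of degree at most } n-3,\qquad n=3,4.
\label{low}
\end{equation}

For $n=3$ this representative is a constant tensor of weight zero in three light-cone polarizations. No such tensor exists. The coordinates of an $SO(8)$ vector weight have an odd sum, while those of two spinor weights of equal chirality have an even sum. Thus neither three bosons nor one boson and two fermions can have total weight zero, and
\begin{equation}
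K_3^{PS}=K_3^{RNS}.
\label{three}
\end{equation}

\section{Factorization}

Let $I\subset I_0$ have $\ell$ elements, with $2\leq\ell\leq n-2$. Choose $a\in I$ and $b\in I_0\setminus I$ in (\ref{K}). For $i\in I$ write $z_i=qy_i$, with one of the $y_i$ equal to $1$, so that $D_I$ is $q=0$.

In the RNS formalism we distribute the $X_0$'s so that $I$ has total picture $-1$ or $-\frac12$, according to its statistics. The other legs must then have total picture $-1$ or $-\frac32$. This is possible because each side has at least two legs.

Let $K_{\ell+1}$ be the integrand for the legs $I$ and one more leg at infinity. Its sixteen components define elements of $Y_I/s_IY_I$, a module on which $C=0$. They can therefore be used as the light-cone polarizations of a single leg $*$ with twist $\mu_I$.

\medskip
\noindent\textbf{Lemma 3.} \emph{With these choices $K_n$ has at most a logarithmic pole on $D_I$. Modulo $s_I$ and total derivatives along $D_I$, its residue is the integrand $K_{n-\ell+1}$ for the leg $*$ and the legs outside $I$, evaluated at}
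\begin{equation}
\epsilon_*^\perp=c_B\,\frac{\partial K_{\ell+1}}{\partial\epsilon^\perp},\qquad
\gamma^+\chi_*=c_F\,k_I^+\frac{\partial K_{\ell+1}}{\partial(\gamma^+\chi)} .
\label{fact}
\end{equation}
\emph{The derivatives refer to the leg at infinity. The constants $c_B,c_F$ do not depend on $n$, $I$ or the twists, and are the same in both formalisms.}
\medskip

\noindent\emph{Proof.} Expand the operator product of the legs in $I$ at the origin. Each $V$ has level zero. Each $U$ has level one and is multiplied by $dz_i=q(dy_i+y_i\,d\log q)$. A term of level $N$ in the product thus comes with $q^N$ times a logarithmic form. For the $P$ oscillators this can be read directly from the Ward identity, in which each unit of level inside $I$ produces at most one factor $1/q$. There are no states with $N<0$, so the pole is logarithmic. Its residue is the correlator of the remaining legs with $\mathcal O_I$ inserted at the origin.

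Keep the components of $\mathcal O_I$ of top degree on $M_I$ and pass to $Y_I$. They have the form $O'+d\log q\wedge O$, where $O'$ has ghost number two and $O$ has ghost number one. The residue involves $O$, while $K_{\ell+1}=\langle V_\infty O'\rangle$. Up to a sign convention, (\ref{closed}) gives
\begin{equation}
QO=s_IO',\qquad QO'=0 .
\label{BG}
\end{equation}

Let $(\epsilon_I,\chi_I)$ and $(\jj,\rho)$ be the images of $O$ and $O'$ in (\ref{sym}). After absorbing constants in $\jj$ and $\rho$, the first equation becomes
\[
2s_I\epsilon_I^m-P_I^m\,P_I\cdot\epsilon_I=2s_I\,\jj^m,\qquad \Ps_I\chi_I=2s_I\rho .
\]
The component $m=+$ shows that $P_I\cdot\epsilon_I=2s_I\Lambda$, with $\Lambda=(\epsilon_I^+-\jj^+)/k_I^+$. Multiply the spinor equation by $\Ps_I$. Since $s_I$ is injective on $Y_I$, we can cancel it from both equations and find
\[
\epsilon_I^m=\jj^m+P_I^m\Lambda,\qquad \chi_I=\Ps_I\rho .
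\]
Modulo $s_I$, the state $O$ is closed. Up to a $Q$-exact term it is therefore the vertex operator with light-cone polarizations
\begin{equation}
\jj^\perp-P_I^\perp\,\jj^+/k_I^+,\qquad \gamma^+\Ps_I\rho .
\label{lc}
\end{equation}
The $Q$-exact term contributes a total derivative in the remaining positions.

It remains to compute $\langle V_\infty O'\rangle$. Since $O'$ is closed, it can be replaced by the state corresponding to $(\jj,\rho)$. The pairing is $\kappa_B\,\epsilon\cdot\jj+\kappa_F\,\chi\rho$, with nonzero constants independent of the twists. For pure spinors this follows from the charges: $\epsilon,\chi,\rho,\jj$ first appear at charges $2,3,5,6$, so no $P$ or $f$ fits into the total charge $8$. In the RNS formalism, $\psi\cdot\epsilon$ pairs with $c_0\psi\cdot\jj$, and $c_0\beta_0\chi$ pairs with $\gamma_0\rho$.

On the leg at infinity we have $\epsilon^-=P^\perp\cdot\epsilon^\perp/k^+$ and $\chi=\Ps\gamma^+\chi/2k^+$. Replacing its momentum by $-P_I$ gives
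\[
K_{\ell+1}=\kappa_B\,\epsilon^\perp\cdot\big(\jj^\perp-P_I^\perp\,\jj^+/k_I^+\big)
+\frac{\kappa_F}{2k_I^+}\,\chi\gamma^+\Ps_I\rho .
\]
Comparison with (\ref{lc}) proves (\ref{fact}), with constants independent of $n$, $I$ and the twists.

For $n=4$ and vanishing twists, (\ref{fact}) gives the residues of the massless boson and fermion poles in terms of three point amplitudes. These amplitudes all agree in the two formalisms, so the constants agree. \hfill$\square$

\section{Equivalence for Any Number of Fermions}

We prove the theorem by induction on $n$, starting from (\ref{three}). Let $n\geq4$, and suppose that the class of $\delta K=K_n^{PS}-K_n^{RNS}$ is nonzero. Take a representative of minimal degree $d$. Its symbol $\sigma$ is nonzero on $Z$. Lemma 2 for $n\geq5$, and (\ref{low}) for $n=4$, give
\begin{equation}
d<2(n-3).
\label{deg}
\end{equation}
We show that $\sigma$ vanishes at the boundary of moduli space, and then that this contradicts (\ref{deg}).

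\subsection{Vanishing at the Boundary}

Fix $I$ as in Section 5. By Section 3.2 we may compute the class of $\delta K$ with the choices of Lemma 3. Both $K_{\ell+1}$ and $K_{n-\ell+1}$ have fewer than $n$ legs, so their classes agree in the two formalisms. The residue of $\delta K$ thus vanishes modulo $s_I$ and total derivatives along $D_I$. These two kinds of terms are exactly the residues of $\nabla$ acting on logarithmic forms. After subtracting such a term, $\delta K$ is $q$ times a logarithmic form.

We must check that this property passes to the symbol. Let $Z_I$ be the zero scheme of the logarithmic form $\omega$ on the chart formed by $M_{0,n}$ and the open part of $D_I$. At $q=0$ its equations split into the $\ell-1$ scattering equations of $I$ and the $n-1-\ell$ scattering equations of the outer legs together with $*$. The two systems share only the variable $k_I^\perp$, which is unconstrained by the first system. By the proof of Lemma 1(a), they have total codimension $n-2$, as they do for $q\neq0$. Therefore $Z_I$ is a complete intersection with no component in $q=0$. It is irreducible, and $q$ is not a zero divisor on it.

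Among the representatives of $\delta K$ that are $q$ times a logarithmic form, choose one of minimal degree, and call its symbol $q\sigma_I$. If $\sigma_I$ vanished on $Z_I$, it would equal $\omega\wedge\beta$ with $\beta$ logarithmic. Subtracting $\nabla$ of a lift of $q\beta$ would then lower the degree and keep the factor $q$. So $q\sigma_I$ is nonzero on $Z_I$, and hence on $Z$. By Lemma 1(b),
\begin{equation}
\sigma=q\,\sigma_I\quad\text{on }Z,
\label{van}
\end{equation}
with $\sigma_I$ logarithmic along $D_I$.

\subsection{Vanishing of the Symbol}

Let $\eta$ be a logarithmic top form on $\overline M_{0,n}$. In local coordinates $t$, write $\sigma=\hat\sigma\,d^{n-3}t$, $\eta=\hat\eta\,d^{n-3}t$ and $\omega=\sum_r\omega_r\,dt_r$. For each choice of polarizations, consider the sum of residues
\begin{equation}
A_\eta(k)=\sum_{\omega=0}\operatorname{Res}\frac{\hat\sigma\,\hat\eta\;d^{n-3}t}{\omega_1\cdots\omega_{n-3}} .
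\label{A}
\end{equation}
It is homogeneous of degree $d-2(n-3)<0$ on $\mathcal K$.

We claim that $A_\eta$ is regular outside a set of codimension two. A zero of $\omega$ on $D_I\cap D_{I'}$ requires $k_I^2=k_{I'}^2=0$, and such momenta have codimension two by (\ref{codim}). Remove them, together with the singular locus of $\mathcal K$. Over the remaining momenta, the zero scheme of $\omega$ in $\overline M_{0,n}$ is the union of the $Z_I$. It is irreducible, has the same dimension as $\mathcal K$, and maps properly onto the base. Its fibres are therefore finite outside a further set of codimension two.

Near $D_I$ use $t_1=\log q$. Then $\hat\eta$ and the $\omega_r$ are regular at $q=0$. By (\ref{van}), the factor $q$ in $\hat\sigma$ cancels the pole of $dt_1=dq/q$. So wherever the fibre is finite, (\ref{A}) is a sum of contour integrals with holomorphic numerators, and depends holomorphically on $k$. This proves the claim.

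The quadric $\mathcal K$ has rank $8(n-2)$ and is normal. Thus $A_\eta$ extends to all of $\mathcal K$. A regular function of negative degree on a cone is zero, so $A_\eta=0$ for every $\eta$.

Finally, fix generic momenta, so that $\omega$ has finitely many zeros. For $\overline M_{0,n}$, as for any normal crossing compactification of the complement of a hyperplane arrangement, the sheaves of logarithmic forms have no higher cohomology \cite{ESV}. The Koszul resolution defined by $\omega$ then shows that the restrictions of the forms $\eta$ span all top forms on the zero scheme. The residue pairing on that scheme is nondegenerate \cite{GH}. Hence $\sigma$ vanishes over generic momenta, and $\sigma=0$ on $Z$ by Lemma 1(c). This is a contradiction, and the theorem is proved. \hfill$\square$

\medskip
The RNS integrand is M\"obius covariant, so its class does not depend on which leg is put at infinity. By the theorem, neither does the pure spinor class. This extends the cyclic symmetry of \cite{BV,ATLC} to twisted sectors.

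\section{The $59$ Strings and the Three Point Amplitude}

Take a polarization of weight $w$ in the Landau levels $N_t$. The condition $C=0$ gives the mass in the untwisted directions,
\[
\alpha'M^2=\sum_t|\mu_t|\left(N_t+\tfrac12\right)-\mu\cdot w ,
\]
which is the known spectrum \cite{Bachas}. For a $59$ string, $\mu=(\frac12,-\frac12,0,0)$. The massless states have $N_t=0$ and $w_1-w_2=1$. There are two such vector weights and two such spinor weights, and they form the half hypermultiplet. Their pure spinor vertex operators are
\[
V=\tfrac12(\lambda\gamma^m\theta)\epsilon_m+\tfrac13(\lambda\gamma^m\theta)(\theta\gamma_m\chi)+\dots
\]
and (\ref{U}). The higher terms follow from (\ref{rec}), and the operators $P^m$ in them produce excited twist fields.

In the product of three $V$'s the charge is at least $6$, so no factor $f$ can appear. For any three twists,
\[
K_3=\kappa_1\,(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot P_1)+\kappa_2\,(\chi_1\gamma^m\chi_2)\,\epsilon_{3m}+\text{cyclic},
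\]
where $\kappa_1,\kappa_2$ are the untwisted constants and $P_1$ acts on the wave function of leg $1$. This is the cubic super Yang-Mills vertex with covariant derivatives. Its second term gives the Yukawa couplings, whose whole dependence on the angles lies in $\widehat\Psi$.

For four fermions only the lowest terms of the vertex operators contribute, and the positive modes of $H$ annihilate them. With legs $1,2,3,4$ at $0,1,z,\infty$, the result of \cite{BV} holds unchanged:
\[
K_4\propto\chi_1^\alpha\chi_2^\beta\chi_3^\delta\chi_4^\gamma
\left(\frac{\gamma^m_{\alpha\delta}\gamma_{m\,\beta\gamma}}{z}+\frac{\gamma^m_{\beta\delta}\gamma_{m\,\gamma\alpha}}{z-1}\right)dz .
\]
For spinors of weights $w_i$, $\widehat\Psi$ multiplies the bosonic twist correlator by
\[
\prod_{i<j}z_{ij}^{(\mu_i-w_i)\cdot(\mu_j-w_j)-w_i\cdot w_j}.
\]
This replaces the untwisted spin field exponents by the twisted ones that appear in the RNS computations \cite{CP,AO}.

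\section{Conclusions}

We have constructed the pure spinor vertex operators for open strings between branes with commuting magnetic fields, and proved that their disk integrands agree with the RNS ones up to total derivatives. The result holds at finite twist angles, for every Landau level, and for any number of twisted strings, massless closed strings and fermions. It contains the equivalence of \cite{ATLC} as the case of vanishing twists and at most four fermions. Since (\ref{thm}) does not involve $\Psi$, it holds separately in every worldsheet instanton sector of a toroidal compactification.

The proof does not cover noncommuting magnetic fields, external states of positive level, or loops. It also leaves open the boundary terms in frozen channels, such as a massless closed string approaching an unmagnetized D9 boundary. Controlling them would require the behaviour of $\Xi_n$ at those degenerations, and is a natural next step toward a comparison of the anomalous Type I couplings.

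\end{document}
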